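\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Hilb}{\mathsf{Hilb_{fd}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
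\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}

\title{Local topological order from a boundary path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jones, Naaijkens, Penneys, and Wallick that the Toric Code and the Levin-Wen models are locally topologically ordered, with fusion categorical nets as their boundary nets.
For a Levin-Wen model, we compress a rank one local operator to the ground space of a rectangle and find one string diagram times the adjoint of another.
This formula gives the bulk and boundary axioms at once, with no tube algebra and no commutant computation.
It also shows that the ground space is unitarily a skein module, so that this fact need not be imported.
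As an application, we recover the canonical boundary state and the type of its factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a topologically ordered spin system, operators supported well inside a region cannot distinguish the ground states of that region \cite{BHM}.
Jones, Naaijkens, Penneys, and Wallick \cite{JNPW} supplemented this condition with three axioms for operators whose support reaches the boundary.
The resulting \emph{local topological order} (LTO) axioms (Definition~\ref{defn:LTO}) produce a net of boundary algebras in one dimension lower.
In this article, we give a simpler proof of their main theorem.

\begin{thmalpha}[{\cite[Thm.~A]{JNPW}}]
\label{thm:A}
Kitaev's Toric Code and the Levin-Wen model of any unitary fusion category $\cC$ satisfy \ref{LTO1}--\ref{LTO4}.
The boundary net is isomorphic to the fusion categorical net $I\mapsto\End_\cC(X^{\otimes\#I})$ with $X=\bigoplus_{c\in\Irr(\cC)}c$.
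For the Toric Code, $\cC=\Hilb(\bbZ/2)$, and the cut may be rough or smooth.
\end{thmalpha}

The proof in \cite{JNPW} treats the Levin-Wen model by representation theory.
It imports from \cite{Kong,GHK} a unitary identification of the local ground space with a skein module.
The bulk axiom then comes from irreducibility of this module over a tube algebra, and the boundary axioms come from a commutant computed with the Yoneda Lemma.
The Toric Code is handled by a rewriting algorithm for Pauli operators and a separate description of its ground space.
The extension in \cite{JNP} also works with skein modules and commutants.
Local indistinguishability and uniqueness of the frustration free ground state have other proofs by skein theory \cite{QW,BK}, and the boundary net has also been obtained from reflection positivity \cite{LZ25,LZ26}; see \cite{NPW} for a comparison.

Our proof rests on one observation.
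Let $\Delta$ be a rectangle and $I$ a possibly empty interval in one of its sides.
The rest of the boundary is a \emph{path} $U$, and on a path the map $e_U$ that evaluates string diagrams satisfies $e_Ue_U^*=1$ by semisimplicity.
Evaluation on all of $\Delta$ is $e_U$ followed by composition with a morphism $f(\xi)$, where $\xi$ is the state of the remaining sites.
Therefore
\[
e_\Delta\,\bigl(|\xi\rangle\langle\eta|\otimes 1\bigr)\,e_\Delta^*
\quad\text{is composition with}\quad
f(\xi)f(\eta)^\dag\in\End_\cC(X^{\otimes\#I}).
\]
For $I\neq\emptyset$ this gives the boundary axioms, and for $I=\emptyset$ it gives the bulk axiom.
Applied to the identity operator, it shows that $e_\Delta$ is a multiple of a coisometry.
All that remains is to see that the kernel of $e_\Delta$ is the orthogonal complement of the ground space.
For this we use that the Hilbert space at a site is an algebra: modulo a plaquette relation, the vector at the site can be replaced by the unit.
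We start from the definition of the plaquette operators and use only the graphical calculus of $\cC$.
For the Toric Code, the rewriting algorithm is replaced by the fact that a cocycle on a half-plane is a coboundary.

The same formula gives the canonical boundary state, and with it a short proof of the second theorem of \cite{JNPW}.

\begin{thmalpha}[{\cite[Thm.~B]{JNPW}}]
\label{thm:B}
Suppose $\cC\neq\Hilb$.
The canonical boundary state of the Levin-Wen model generates a factor, which has type $\rm II_1$ if every simple object of $\cC$ is invertible, and type $\rm III$ otherwise.
\end{thmalpha}

Several ingredients are known, although we prove them all.
The criterion in Lemma~\ref{lem:criterion} and the boundary operators for both models are from \cite{JNPW}.
Lemma~\ref{lem:path} is standard (see e.g.\ \cite{LZ26}), and the identity in Lemma~\ref{lem:plaquette} is \cite[Lem.~2.8]{GHK}; see also \cite{Hong}.
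The statement of Corollary~\ref{cor:ground} goes back to \cite{KKR,Kir,KK,Kong}.
Reducing a region to a tree is how Levin and Wen computed reduced density matrices \cite{LW06}.
The homological view of the Toric Code is Kitaev's \cite{Kit}, and truncated stabilizers are studied in general in \cite{STVY,LYIC}.
What we have not found elsewhere is the derivation of the axioms and of unitarity from Proposition~\ref{prop:key}, and the proof of Lemma~\ref{lem:kernel}.

In \S\ref{sec:LTO}, we recall the axioms.
We prove Theorem~\ref{thm:A} in \S\ref{sec:TC} and \S\ref{sec:LW}, which can be read in either order.
Theorem~\ref{thm:B} is proved in \S\ref{sec:state}, which is not needed for Theorem~\ref{thm:A}.

\section{Nets of projections and local topological order}
\label{sec:LTO}

Consider a quantum spin system whose sites lie in $\bbZ^2$.
We write $\fA(\Lambda)$ for the algebra of operators supported in $\Lambda$, and $\fA$ for the quasi-local algebra.
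Rectangles always have at least two rows and two columns.
A \emph{net of projections} assigns a nonzero projection $p_\Lambda\in\fA(\Lambda)$ to each rectangle, with $p_\Delta\leq p_\Lambda$ when $\Lambda\subset\Delta$.

\begin{nota}
We write $\Lambda\ll_s\Delta$ if $\Delta$ extends at least $s$ rows or columns beyond $\Lambda$ on all four sides.
We write $\Lambda\Subset_s\Delta$ \emph{along $I$} if this holds on three sides and the fourth side of $\Lambda$ lies in $\partial\Delta$, where $I$ is the set of sites on that fourth side.
In this case, put
\[
\fB(\Lambda\Subset_s\Delta):=
\{\,xp_\Delta : x\in p_\Lambda\fA(\Lambda)p_\Lambda,\ [x,p_{\Delta'}]=0\text{ for all }\Delta'\text{ with }\Lambda\Subset_s\Delta'\text{ along }I\,\}.
\]
\end{nota}

\begin{defn}[\cite{JNPW}]
\label{defn:LTO}
The LTO axioms with constant $s$ are the following.
\begin{enumerate}[label=\textup{(LTO\arabic*)}]
\item\label{LTO1}
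If $\Lambda\ll_s\Delta$, then $p_\Delta\fA(\Lambda)p_\Delta=\bbC p_\Delta$.
\item\label{LTO2}
If $\Lambda\Subset_s\Delta$, then $p_\Delta\fA(\Lambda)p_\Delta=\fB(\Lambda\Subset_s\Delta)$.
\item\label{LTO3}
If $\Lambda_1\subset\Lambda_2$ and both $\Lambda_i\Subset_s\Delta$ along $I$, then $\fB(\Lambda_1\Subset_s\Delta)=\fB(\Lambda_2\Subset_s\Delta)$.
\item\label{LTO4}
If $\Delta_1\subset\Delta_2$ and both $\Lambda\Subset_s\Delta_i$ along $I$, then $x\mapsto xp_{\Delta_2}$ is injective on $\fB(\Lambda\Subset_s\Delta_1)$.
\end{enumerate}
Fix a half-plane bounded by a lattice line.
For an interval $I$ of that line, take minimal rectangles $\Lambda_I\Subset_s\Delta_I$ along $I$ in the half-plane.
The \emph{boundary net} is $\fB(I):=\fB(\Lambda_I\Subset_s\Delta_I)$, with inclusions $x\mapsto xp_{\Delta_J}$ for $I\subset J$.
\end{defn}

Let $\cC$ be a unitary fusion category, $X:=\bigoplus_{c\in\Irr(\cC)}c$, and $X^I:=X^{\otimes\#I}$, so that $X^\emptyset=1_\cC$.
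The \emph{fusion categorical net} is $\fF(I):=\End_\cC(X^I)$, with inclusions given by tensoring with $\id_X$ on either side.
The next lemma records the strategy of \cite[\S2.2]{JNPW}.

\begin{lem}
\label{lem:criterion}
Suppose that for each interval $I$, with a choice of side, we have a $*$-homomorphism $\Gamma_I:\fF(I)\to\fA$.
Suppose that whenever $\Lambda\Subset_s\Delta$ along $I$ on that side,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:commute}
the image of $\Gamma_I$ lies in $\fA(\Lambda)$ and commutes with $p_\Delta$,
\item\label{c:injective}
the map $\varphi\mapsto\Gamma_I(\varphi)p_\Delta$ is injective and extends $\varphi\mapsto\Gamma_{I'}(\varphi)p_\Delta$ for each $I'\subset I$, and
\item\label{c:onto}
$p_\Delta\fA(\Lambda)p_\Delta\subseteq\Gamma_I(\fF(I))p_\Delta$.
\end{enumerate}
Then \ref{LTO2}--\ref{LTO4} hold, and the boundary net is isomorphic to $\fF$.
\end{lem}

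\begin{proof}
By \ref{c:commute}, $x:=p_\Lambda\Gamma_I(\varphi)p_\Lambda$ satisfies $xp_{\Delta'}=\Gamma_I(\varphi)p_{\Delta'}=p_{\Delta'}x$ whenever $\Lambda\Subset_s\Delta'$ along $I$.
Together with \ref{c:onto}, this gives
\[
\Gamma_I(\fF(I))p_\Delta\subseteq\fB(\Lambda\Subset_s\Delta)\subseteq p_\Delta\fA(\Lambda)p_\Delta\subseteq\Gamma_I(\fF(I))p_\Delta .
\]
These algebras are thus equal and independent of $\Lambda$, which proves \ref{LTO2} and \ref{LTO3}.
By \ref{c:injective}, \ref{LTO4} holds, and the maps $\varphi\mapsto\Gamma_I(\varphi)p_{\Delta_I}$ form an isomorphism of nets.
\end{proof}

\section{Example: the Toric Code}
\label{sec:TC}

Double the coordinates of the square lattice.
Vertices then have two even coordinates, plaquette centers have two odd coordinates, and the qubits on the edges occupy the remaining points of $\bbZ^2$.
For a vertex (respectively a plaquette center) $u$, the \emph{stabilizer} $S_u$ is the product of $\sigma^X$ (respectively $\sigma^Z$) over the four adjacent qubits.
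The projection $p_\Lambda$ is the product of $(1+S_u)/2$ over the stabilizers supported in $\Lambda$.
We take rectangles in the doubled coordinates, so each side may be rough or smooth.

\begin{construction}
\label{const:TC}
By rotation symmetry, it suffices to consider a half-plane $\bbH=\{(a,b):b\leq h\}$.
Let $T_u$ be $S_u$ with its factors outside $\bbH$ deleted.
In each column $a$, exactly one $u$ has $S_u$ straddling the cut, and we call its truncation $t_a$.
If $(a,h)$ is a qubit, then $t_a$ acts on that qubit alone; otherwise it acts on $(a\pm1,h)$ and $(a,h-1)$.
Its factors are $\sigma^X$ for even $a$ and $\sigma^Z$ for odd $a$.
Hence $t_a$ anticommutes with $t_{a\pm1}$ and commutes with all other $t_{a'}$.
It also commutes with every stabilizer supported in $\bbH$, since the deleted factors do not meet that stabilizer.

Let $I$ consist of the $n$ qubits $(a,h),(a+2,h),\dots,(a+2n-2,h)$.
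For $\cC=\Hilb(\bbZ/2)$, the algebra $\fF(I)$ consists of the parity preserving operators on $(\bbC^2)^{\otimes n}$.
A basis is given by the products of subsequences of
\[
\sigma^Z_1,\quad\sigma^X_1\sigma^X_2,\quad\sigma^Z_2,\quad\dots,\quad\sigma^X_{n-1}\sigma^X_n,\quad\sigma^Z_n .
\]
These self-adjoint unitaries have the same commutation relations as $t_a,t_{a+1},\dots,t_{a+2n-2}$.
Matching the two lists therefore defines a $*$-homomorphism $\Gamma_I$, compatible with inclusions of intervals.
If $I$ is the top side of a rectangle $\Lambda$, the listed $t$'s are exactly those supported in $\Lambda$.
\end{construction}

\begin{thm}
\label{thm:TC}
The Toric Code satisfies \ref{LTO1}--\ref{LTO4} with $s=2$, and its boundary net is $\fF$ for $\cC=\Hilb(\bbZ/2)$.
\end{thm}

\begin{proof}
Let $\Lambda\Subset_2\Delta\subset\bbH$ along $I$, with $I$ in row $h$.
Condition \ref{c:commute} of Lemma~\ref{lem:criterion} holds by Construction~\ref{const:TC}.
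For \ref{c:injective}, let $t=t_{a_1}\cdots t_{a_k}$ with $k\geq1$ and $a_1<\dots<a_k$.
The unitary $t_{a_1-1}$ anticommutes with $t$ and commutes with $p_\Delta$, so $tp_\Delta$ has trace zero.
It follows that $\Gamma_I(\,\cdot\,)p_\Delta$ sends our basis to nonzero operators that are pairwise orthogonal for the trace, so it is injective.

We prove \ref{c:onto} and \ref{LTO1} together; when $\Lambda\ll_2\Delta$, let $\bbH$ be the whole plane, so that $T_u=S_u$.
Consider a Pauli monomial $x=\sigma^X_\alpha\sigma^Z_\beta$, where $\alpha$ and $\beta$ are sets of qubits in $\Lambda$.
If $x$ anticommutes with a stabilizer in $\Delta$, then $p_\Delta xp_\Delta=0$.
Otherwise $x$ commutes with every stabilizer in $\bbH$, because those meeting $\Lambda$ lie in $\Delta$.

View the qubits in $\bbH$ as the edges of a planar graph.
The set $\alpha$ meets every bounded face, and hence every cycle, in an even number of edges.
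So $\alpha$ is the coboundary of a $\bbZ/2$-valued function $g$ on the vertices.
The edges outside $\Lambda$ form a connected subgraph disjoint from $\alpha$, so we may take $g=0$ on its vertices.
Then $\sigma^X_\alpha=\prod_{g(u)=1}T_u$, and each of these $T_u$ is supported in $\Lambda$.
The same argument on the dual lattice applies to $\sigma^Z_\beta$.
Each factor $T_u$ is either a stabilizer, which $p_\Delta$ absorbs, or one of the generators of $\Gamma_I(\fF(I))$.
In the bulk case, only stabilizers occur.
\end{proof}

\section{Example: the Levin-Wen model}
\label{sec:LW}

\subsection{The model and its evaluation maps}

Give $\cC$ its unitary spherical structure, with trace $\tr_\cC$, dimensions $d_c$, and $D:=\sum_{c\in\Irr(\cC)}d_c^2$.
Morphism spaces carry the inner product $\langle f|g\rangle=\tr_\cC(f^\dag g)$ unless we say otherwise.
Planar diagrams are invariant under isotopy, and bending a leg is unitary \cite{TV,Pen}.
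We write $L_f$ for the map $g\mapsto f\circ g$, so that $L_f^*=L_{f^\dag}$.
For $T\in\End_\cC(Y)$, let $\Tr_c(T)$ be the trace of $L_T$ on $\cC(c\to Y)$.
Semisimplicity gives
\begin{equation}
\label{eq:ss}
\bigoplus_{c\in\Irr(\cC)}\cC(c\to Y)\otimes\cC(Z\to c)\cong\cC(Z\to Y),
\qquad\qquad
\tr_\cC(T)=\sum_{c\in\Irr(\cC)}d_c\Tr_c(T),
\end{equation}
where the isomorphism is composition.

We use the same version of the model \cite{LW05} as \cite[\S4]{JNPW}.
Each vertex $v\in\bbZ^2$ carries
\[
\cH_v:=\End_\cC(X\otimes X)=\bigoplus_{a,b,a',b'\in\Irr(\cC)}\cC(a\otimes b\to a'\otimes b'),
\]
where $a,b,a',b'$ label the west, south, north, and east legs.
Here the inner product on each summand is divided by $\sqrt{d_ad_bd_{a'}d_{b'}}$.
We put $\cH_R:=\bigotimes_{v\in R}\cH_v$.
For an edge $\ell$, the operator $A_\ell$ projects onto the vectors in which both halves of $\ell$ have the same label.

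Number the corners of a plaquette $p$ clockwise by $k\in\bbZ/4$, and orient its edges clockwise.
After bending legs, the vectors with matching labels on these edges are spanned by tensors
\begin{equation}
\label{eq:corners}
\xi=\textstyle\bigotimes_k\xi_k,\qquad\qquad\xi_k\in\cC(i_{k-1}\to y_k\otimes i_k),
\end{equation}
where $i_k\in\Irr(\cC)$ and $y_k$ is the product of the labels of the two outer legs at corner $k$.
Inserting a loop labeled $c$ and fusing it into the edges gives
\[
B_p^c\,\xi:=\sum_{\alpha_1,\dots,\alpha_4}\ \bigotimes_k\,(\id_{y_k}\otimes\alpha_k^\dag)(\xi_k\otimes\id_c)\,\alpha_{k-1}.
\]
Here $\alpha_k$ runs over isometries from simple objects into $i_k\otimes c$ with $\sum\alpha_k\alpha_k^\dag=\id$.
The plaquette operator is $B_p:=D^{-1}\sum_cd_cB_p^c$, extended by zero to vectors with a mismatched edge.
The $A_\ell$ and $B_p$ are the commuting projections that define the model, and $p_\Delta$ is the product of those supported in $\Delta$.

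\begin{defn}
Let $G$ be either a rectangle with all of its edges, or a self-avoiding path with only the edges it traverses.
The other half-edges at vertices of $G$ are its \emph{legs}, and they are cyclically ordered.
Let $\cS_G$ be the morphism space with one $X$-strand for each leg.
Dividing the legs into two arcs writes it as $\cC(Z\to Y)$.
Joining the vertex morphisms along the edges of $G$ defines a linear map $\ev_G:\cH_G\to\cS_G$, which vanishes when labels are mismatched.
Let $e_G$ be $\ev_G$ followed by multiplication by $d_c^{-1/4}$ for each leg labeled $c$.
\end{defn}

Thus $e_G$ and $\ev_G$ have the same kernel, and $e_v$ is unitary for a single vertex $v$.
Bending a leg replaces $X$ by its dual, which we identify with $X$ by a fixed unitary.

\begin{lem}
\label{lem:path}
For a path $P$, we have $e_Pe_P^*=1$ and $e_P^*e_P=\prod_{\ell\in P}A_\ell$.
\end{lem}

\begin{proof}
Add one vertex at a time.
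Joining along an edge kills mismatched labels, and on the label $c$ it is the map $f\otimes g\mapsto\sqrt{d_c}\,f\circ g$ from the direct sum in \eqref{eq:ss}.
This map is bijective.
It is isometric because $f^\dag f'=d_c^{-1}\langle f|f'\rangle\id_c$ for $f,f'\in\cC(c\to Y)$, while $f^\dag f'=0$ for distinct simple sources.
\end{proof}

\subsection{The compression formula}

Let $\Delta$ be a rectangle.
Let $I$ be either empty or an interval in one side of $\Delta$ that avoids the corners, with its sites ordered clockwise.
Write $\cS_\Delta=\cC(Z\to X^I)$, where $X^I$ accounts for the legs of $\Delta$ attached to $I$.
Put $U:=\partial\Delta\setminus I$ and $R:=\Delta\setminus U$.
We regard $U$ as a path along the boundary cycle, omitting one edge of the cycle when $I=\emptyset$:
\[
\begin{tikzpicture}[scale=.55]
\begin{scope}
\draw[gray] (-.5,-.5) grid (5.5,3.5);
\draw[line width=2pt,blue] (4,3)--(5,3)--(5,0)--(0,0)--(0,3)--(1,3);
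\foreach \x in {1,...,4}{\foreach \y in {1,2}{\fill[red] (\x,\y) circle (.13);}}
\foreach \x in {2,3}{\fill[red] (\x,3) circle (.13);}
\node[red] at (2.5,3.8) {$I$};
\node[red] at (2.5,1.5) {$R$};
\node[blue] at (-1,1.5) {$U$};
\end{scope}
\begin{scope}[shift={(10,0)}]
\draw[gray] (-.5,-.5) grid (5.5,3.5);
\draw[line width=2pt,blue] (3,3)--(5,3)--(5,0)--(0,0)--(0,3)--(2,3);
\foreach \x in {1,...,4}{\foreach \y in {1,2}{\fill[red] (\x,\y) circle (.13);}}
\node at (2.5,4) {$I=\emptyset$};
\node[red] at (2.5,1.5) {$R$};
\node[blue] at (-1,1.5) {$U$};
\end{scope}
\end{tikzpicture}
\]

The legs of $U$ form two arcs: those that are legs of $\Delta$, and all the others.
Accordingly, $\cS_U=\cC(Z\to W)$ with the same $Z$ as above.
Take $\xi\in\cH_R$ and $\zeta\in\cH_U$, and cut $U$ out of the diagram for $\xi\otimes\zeta$.
What is left consists of the vertices of $R$ and the edges not traversed by $U$.
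It lies in a disk and is a morphism $W\to X^I$, linear in $\xi$ and independent of $\zeta$.
Multiply it by $d_c^{1/4}$ for each leg of $W$ labeled $c$, and by $d_c^{-1/4}$ for each leg of $X^I$ labeled $c$.
Calling the result $f(\xi)$, we have
\begin{equation}
\label{eq:factor}
e_\Delta(\xi\otimes\zeta)=f(\xi)\circ e_U(\zeta).
\end{equation}

\begin{prop}
\label{prop:key}
For all $\xi,\eta\in\cH_R$,
\[
e_\Delta\,\bigl(|\xi\rangle\langle\eta|\otimes1_U\bigr)\,e_\Delta^*=L_{f(\xi)f(\eta)^\dag}.
\]
In particular, $e_\Delta e_\Delta^*=\lambda_\Delta1$ for a scalar $\lambda_\Delta>0$.
\end{prop}

\begin{proof}
Let $C_\xi\zeta:=\xi\otimes\zeta$, so that $|\xi\rangle\langle\eta|\otimes1_U=C_\xi C_\eta^*$.
Equation \eqref{eq:factor} says $e_\Delta C_\xi=L_{f(\xi)}e_U$.
The left hand side is therefore $L_{f(\xi)}e_Ue_U^*L_{f(\eta)^\dag}$, and $e_Ue_U^*=1$ by Lemma~\ref{lem:path}.
For the last claim, take $I=\emptyset$, so that $f(\xi)f(\xi)^\dag\in\End_\cC(1_\cC)=\bbC$, and sum over an orthonormal basis of $\cH_R$.
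The scalar is nonzero because the empty diagram has nonzero evaluation.
\end{proof}

\subsection{The ground space}

\begin{lem}
\label{lem:plaquette}
For each plaquette $p$, we have $B_p=D^{-1}e_p^*e_p$.
\end{lem}

\begin{proof}
Both sides are supported on the vectors with matching edges and preserve the labels of the legs.
So take $\xi$ as in \eqref{eq:corners}, take $\eta=\bigotimes_k\eta_k$ with $\eta_k\in\cC(j_{k-1}\to y_k\otimes j_k)$, and put $y:=y_1\otimes\cdots\otimes y_4$.
Bend both $i$-strands of $\xi_k$ to get $\xi_k':\overline{i_k}\to\overline{i_{k-1}}\otimes y_k$, and set
\[
T_k:=(\id\otimes\eta_k^\dag)(\xi_k'\otimes\id)\ :\ \overline{i_k}\otimes j_k\longrightarrow\overline{i_{k-1}}\otimes j_{k-1}.
\]
Only the isometries $\alpha_k$ with source $j_k$ contribute to $\langle\eta|B_p^c\xi\rangle$.
Bending the $i_k$-strand of $d_{j_k}^{-1/2}\alpha_k^\dag$ turns them into an orthonormal basis $\{\beta_k\}$ of $\cC(c\to\overline{i_k}\otimes j_k)$.
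The inner products at the four corners carry the total weight $d_y^{-1/2}\prod_kd_{j_k}^{-1}$, so
\[
\langle\eta|B_p^c\xi\rangle
=d_y^{-1/2}\sum_{\beta_1,\dots,\beta_4}\prod_k\langle\beta_{k-1}|T_k\beta_k\rangle
=d_y^{-1/2}\Tr_c(T_1T_2T_3T_4).
\]
By \eqref{eq:ss}, $D\langle\eta|B_p\xi\rangle=d_y^{-1/2}\tr_\cC(T_1T_2T_3T_4)$.
Compute this trace by closing the $i$-strand on the left and the $j$-strand on the right.
The $\xi_k$ close up into $\ev_p(\xi)$ and the $\eta_k^\dag$ close up into $\ev_p(\eta)^\dag$, joined along $y$.
The result is $d_y^{-1/2}\ev_p(\eta)^\dag\ev_p(\xi)=\langle e_p\eta|e_p\xi\rangle$.
\end{proof}

\begin{lem}
\label{lem:kernel}
For each rectangle $\Delta$, we have $\ker e_\Delta=\ker p_\Delta$.
\end{lem}

\begin{proof}
The space $\cN:=\ker p_\Delta$ is spanned by the kernels of the $A_\ell$ and $B_p$ in $\Delta$, and $\ker B_p=\ker(\ev_p\otimes1)$ by Lemma~\ref{lem:plaquette}.
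Since $\ev_\Delta$ factors through each $A_\ell$ and each $\ev_p\otimes1$, we get $\cN\subseteq\ker\ev_\Delta$.

For the converse, let $\iota:=\id_{X\otimes X}\in\cH_v$.
Suppose $v$ is the northeast corner of a plaquette $p$, and let $Q$ be the path through the other three corners.
For $\zeta\in\cH_Q$ and $\xi\in\cH_v$, reading from southwest to northeast gives
\[
\ev_p(\zeta\otimes\xi)=(\id_X\otimes\xi\otimes\id_X)\circ\ev_Q(\zeta)\in\End_\cC(X^{\otimes4}).
\]
By Lemma~\ref{lem:path}, this equals $\ev_Q(\zeta')=\ev_p(\zeta'\otimes\iota)$ for some $\zeta'\in\cH_Q$.
Thus, modulo $\cN$, we can replace the vector at $v$ by $\iota$, changing only the sites to its west, south, and southwest.

Let $P$ be the path formed by the left column and the bottom row of $\Delta$.
Make this replacement at every vertex $(a,b)\in\Delta\setminus P$, in decreasing order of $a+b$.
No step disturbs an earlier one, so every $\theta\in\cH_\Delta$ is congruent modulo $\cN$ to a vector $\zeta\otimes\iota\otimes\cdots\otimes\iota$ with $\zeta\in\cH_P$.
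The copies of $\iota$ only prolong the legs of $P$, so $\ev_\Delta(\theta)=\ev_P(\zeta)$.
If this is zero, then $\prod_{\ell\in P}A_\ell$ kills $\zeta$ by Lemma~\ref{lem:path}, and hence $\theta\in\cN$.
\end{proof}

Proposition~\ref{prop:key} and Lemma~\ref{lem:kernel} give the following.

\begin{cor}
\label{cor:ground}
The map $V_\Delta:=\lambda_\Delta^{-1/2}e_\Delta$ satisfies $V_\Delta V_\Delta^*=1$ and $V_\Delta^*V_\Delta=p_\Delta$.
\end{cor}

\subsection{The axioms}

\begin{thm}
\label{thm:LW}
The Levin-Wen model satisfies \ref{LTO1}--\ref{LTO4} with $s=1$, and its boundary net is $\fF$.
\end{thm}

\begin{proof}
If $\Lambda\ll_1\Delta$, take $I=\emptyset$ in Proposition~\ref{prop:key}.
Then $\Lambda\subseteq R$, and the rank one operators span $\fA(R)$, so $V_\Delta\fA(\Lambda)V_\Delta^*$ consists of scalars.
By Corollary~\ref{cor:ground}, this is \ref{LTO1}.

Now let $\Lambda\Subset_1\Delta$ along $I$.
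Regard $I$ as a path, and let $\fF(I)$ act on $\cS_I$ by composition on the outward legs.
By Lemma~\ref{lem:path},
\[
\Gamma_I(\varphi):=e_I^*L_\varphi e_I\in\fA(I)
\]
defines a $*$-homomorphism with $e_I\Gamma_I(\varphi)=L_\varphi e_I$.
The map $e_\Delta$ is obtained from $e_I\otimes1$ by attaching the rest of $\Delta$ to the other legs of $I$, which commutes with $L_\varphi$.
Hence $V_\Delta\Gamma_I(\varphi)=L_\varphi V_\Delta$.
Multiplying by $V_\Delta^*$, and then taking the adjoint of the same identity for $\varphi^\dag$, we find
\begin{equation}
\label{eq:Gamma}
p_\Delta\Gamma_I(\varphi)=V_\Delta^*L_\varphi V_\Delta=\Gamma_I(\varphi)p_\Delta .
\end{equation}
This proves condition \ref{c:commute} of Lemma~\ref{lem:criterion}.
Every simple object is a summand of $Z$, so $L_\varphi=0$ on $\cC(Z\to X^I)$ only if $\varphi=0$.
Also, $L_\varphi$ is unchanged when we enlarge the interval and tensor $\varphi$ with identities.
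So \eqref{eq:Gamma} proves \ref{c:injective}.
Finally, $\Lambda\subseteq R$, and Proposition~\ref{prop:key} and \eqref{eq:Gamma} give
\[
p_\Delta\,|\xi\rangle\langle\eta|\,p_\Delta=\lambda_\Delta^{-1}\,\Gamma_I\bigl(f(\xi)f(\eta)^\dag\bigr)\,p_\Delta
\qquad\qquad\forall\,\xi,\eta\in\cH_R,
\]
which proves \ref{c:onto}.
\end{proof}

Theorems \ref{thm:TC} and \ref{thm:LW} together are Theorem~\ref{thm:A}.
Since we order sites clockwise, the same net appears on all four sides.
Ordering the bottom and left sides like the top and right ones gives the opposite algebras, as in \cite{JNPW}.

\section{The canonical boundary state}
\label{sec:state}

The \emph{canonical state} on $\fA$ is defined by $p_\Delta xp_\Delta=\psi(x)p_\Delta$ for $x\in\fA(\Lambda)$ and $\Lambda\ll_1\Delta$.
It satisfies $\psi(xp_\Delta)=\psi(x)$, so it induces the \emph{canonical boundary state} $\psi_\fF(\varphi):=\psi(\Gamma_I(\varphi))$ on $\fF=\varinjlim\fF(I)$.
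Put $w:=\bigoplus_cd_c\id_c\in\End_\cC(X)$ and $w_I:=w^{\otimes\#I}$.
The fusion coefficients satisfy $\sum_bN_{ab}^cd_b=d_ad_c$, so for every endomorphism $T$,
\begin{equation}
\label{eq:absorb}
\Tr_c(T\otimes w)=\sum_{a,b}N_{ab}^c\,d_b\Tr_a(T)=d_c\tr_\cC(T).
\end{equation}
The next formula is found in \cite[\S5.2]{JNPW} by resolving plaquette operators diagrammatically.

\begin{prop}
For $\varphi\in\fF(I)$, we have $\psi_\fF(\varphi)=D^{-\#I}\tr_\cC(w_I\varphi)$.
\end{prop}

\begin{proof}
Apply the bulk case of Proposition~\ref{prop:key} to the rectangle whose interior is $I$.
Let $\rho$ be the operator on $\cS_I$ that multiplies by $d_c$ for each leg labeled $c$.
Then $f(\xi)$ consists of $\rho^{1/2}e_I\xi$ and a fixed arc coming from the omitted edge.
So $f(\xi)f(\eta)^\dag$ is a constant times $\langle e_I\eta|\rho\,e_I\xi\rangle$, and $\psi(x)$ is a constant times $\Tr(\rho\,e_Ixe_I^*)$ for all $x\in\fA(I)$.
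Write $\cS_I=\cC(X^{\otimes m}\to X^I)$ with $m=\#I+2$.
For $x=\Gamma_I(\varphi)$, \eqref{eq:ss} and \eqref{eq:absorb} give
\[
\Tr(\rho L_\varphi)=\sum_c\Tr_c(w_I\varphi)\Tr_c(w^{\otimes m})=D^{m-1}\tr_\cC(w_I\varphi).
\]
The constant is fixed by $\psi_\fF(1)=1$ and $\tr_\cC(w)=D$.
\end{proof}

We use three standard facts, with KMS states taken at inverse temperature $-1$.
An extremal KMS state is a factor state \cite[Thm.~5.3.30]{BR}.
The GNS vector of a KMS state is separating for the generated von Neumann algebra, and the dynamics extends to its modular group \cite[Cor.~5.3.9, Thm.~5.3.10]{BR}.
The modular group of a semifinite von Neumann algebra is inner \cite[Thm.~VIII.3.14]{Tak}.
The last paragraph below is a shortened form of the central sequence argument in \cite[\S5.3]{JNPW}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The maps $\sigma_t=\Ad(w_I^{it})$ on $\fF(I)$ define a dynamics on $\fF$ for which $\psi_\fF$ is a KMS state.
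On the finite dimensional algebra $\fF(J)$, any KMS state has the form $\sum_c\gamma_c\Tr_c(w_J\,\cdot\,)$.
If $J$ is $I$ with one site added on the right, \eqref{eq:absorb} shows that its restriction to $\fF(I)$ is a multiple of $\tr_\cC(w_I\,\cdot\,)$.
So $\psi_\fF$ is the only KMS state, and it generates a factor $\cM$, with GNS vector $\Omega$.

If every simple object is invertible, then $w=\id_X$ and $\psi_\fF$ is a faithful trace.
As $\cC\neq\Hilb$, the factor $\cM$ is infinite dimensional, and so it has type $\rm II_1$.

Otherwise, $d_c>1$ for some simple $c$.
Let $x\in\End_\cC(X\otimes X)$ have norm one and map the summand $1_\cC\otimes1_\cC$ into the summand $c\otimes\overline c$.
Its translates $x_n\in\fF(\{n,n+1\})$ satisfy $\sigma_t(x_n)=d_c^{2it}x_n$.
Hence $x_n\Omega=d_c^{-1}\cJ x_n^*\cJ\Omega$, where $\cJ$ is the modular conjugation, and so $\|ux_n\Omega\|\leq\|u\Omega\|$ for all $u\in\cM$.
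A local element $y$ commutes with $x_n$ for large $n$, and then $\|[u,x_n]\Omega\|\leq2\|(u-y)\Omega\|$.
Thus $[u,x_n]\Omega\to0$ for every $u\in\cM$.
If $\sigma_t=\Ad(u)$ for a unitary $u\in\cM$, then
\[
\|[u,x_n]\Omega\|=|1-d_c^{-2it}|\;\psi_\fF(x^*x)^{1/2}
\qquad\qquad\forall\,n,
\]
which forces $d_c^{2it}=1$.
Some $\sigma_t$ is therefore outer, and $\cM$ has type $\rm III$.
\end{proof}

\end{document}
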